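\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\a{\alpha}\def\b{\beta}
\def\l{\langle}\def\r{\rangle}
\newcommand\Ga{\Gamma}\newcommand\FF{\mathbb{F}}\newcommand\ZZ{\mathbb{Z}}
\newcommand\A{\mathrm{A}}\newcommand\Sy{\mathrm{S}}\newcommand\D{\mathrm{D}}
\newcommand\M{\mathrm{M}}\newcommand\J{\mathrm{J}}\newcommand\McL{\mathrm{McL}}
\newcommand\Aut{\mathrm{Aut}}\newcommand\Cos{\mathrm{Cos}}\newcommand\soc{\mathrm{soc}}
\newcommand\N{\mathbf{N}}\newcommand\bC{\mathbf{C}}\newcommand\bO{\mathbf{O}}
\newcommand\SL{\mathrm{SL}}\newcommand\SU{\mathrm{SU}}\newcommand\SO{\mathrm{SO}}
\newcommand\Sp{\mathrm{Sp}}\newcommand\PSL{\mathrm{PSL}}\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSU{\mathrm{PSU}}\newcommand\PO{\mathrm{P}\Omega}\newcommand\Ree{\mathrm{Ree}}
\newcommand\GaL{\Gamma\mathrm{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
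\newtheorem{example}[theorem]{Example}

\begin{document}
\title[2-arc-transitive graphs]{The classification of basic $2$-arc-transitive graphs of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $2$-arc-transitive graphs of odd order up to normal covers. Every connected such graph of valency at least $3$ covers a complete graph, an odd graph, or a member of an explicit list of graphs of valency $4$, $6$, $8$, $16$ or $28$. This settles the problem left open by Li's reduction theorem of 2001. The list contains two infinite families of vertex-primitive graphs, of valencies $16$ and $28$, which we construct from reflections. We also deduce that the valency of a $3$-arc-transitive graph of odd order is a power of $2$.
\end{abstract}
\maketitle

\section{Introduction}
Groups and graphs are finite throughout, and graphs are undirected, without loops or multiple edges. We use the notation of the Atlas \cite{Atlas}, and write $n_2$ for the largest power of $2$ dividing $n$.

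An $s$-arc of a graph $\Ga$ is a walk $(\a_0,\ldots,\a_s)$ with $\a_{i-1}\ne\a_{i+1}$ for $0<i<s$. If $G\leqslant\Aut(\Ga)$ is transitive on the vertices and on the $s$-arcs, then $\Ga$ is called $(G,s)$-arc-transitive. For $s=2$ this means that $G$ is vertex-transitive and a stabilizer $G_\a$ is $2$-transitive on the neighborhood $\Ga(\a)$.

Let $\Ga$ be connected, non-bipartite and $(G,2)$-arc-transitive, and let $N$ be maximal among the intransitive normal subgroups of $G$. Praeger \cite{Praeger} showed that $\Ga$ covers the quotient graph $\Ga_N$ on the $N$-orbits, and that $G/N$ is $2$-arc-transitive on $\Ga_N$ and quasiprimitive on its vertices. One calls $\Ga$ a \emph{normal cover} of the \emph{basic} graph $\Ga_N$. She also showed that $G/N$ is of affine (HA), twisted wreath (TW), product action (PA) or almost simple (AS) type. The graphs of HA type were classified in \cite{IP}, and those of TW type were described in \cite{Baddeley}. Graphs of PA type were first constructed by Li and Seress \cite{LiSeress}, and Lu \cite{Lu} restricted their stabilizers and built further families from equidistant linear codes. For AS type, classifications are known for particular families of simple groups, among them $\PSL_2(q)$ \cite{HNP} and the Ree groups \cite{FP}.

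In 2001 Li \cite{Li} proved that a graph of odd order and valency at least $3$ is never $4$-arc-transitive, and that a basic $2$-arc-transitive graph of odd order is of AS type. It remained to determine these graphs. Li, Li and Lu began a series of papers with this aim. They studied subgroups of odd index in simple groups \cite{LLL1}, and dealt with the alternating groups \cite{LLL2}. The following theorem completes the classification. The \emph{odd graph} $O_d$ has as vertices the $(d-1)$-subsets of a $(2d-1)$-set, two being adjacent when disjoint. Its valency is $d$, and its order is odd exactly when $d$ is a power of $2$.

\begin{theorem}\label{th-1}
Let $\Ga$ be a connected $(G,2)$-arc-transitive graph of odd order and valency $d\geqslant3$, with $G$ quasiprimitive on the vertices. Let $T=\soc(G)$, and let $\{\a,\b\}$ be an edge. Then one of the following holds.
\begin{itemize}
\item[(1)] $\Ga$ is the complete graph $K_{d+1}$.
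\item[(2)] $\Ga$ is the odd graph $O_d$, and $d$ is a power of $2$.
\item[(3)] $T$ is arc-transitive, and $(d,T,T_\a,T_{\a\b})$ is given in Table {\rm\ref{tab}}.
\end{itemize}
Each of rows $2$, $5$, $6$ and $7$ contains exactly one graph for each $T$, row $4$ contains two graphs, and rows $1$ and $3$ contain infinitely many.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{cclllp{4.2cm}}
\hline
Row & $d$ & $T$ & $T_\a$ & $T_{\a\b}$ & Conditions\\
\hline
1 & 4 & $\PSL_2(q)$ & $2^2$, $\A_4$ & $1$, $3$ & $q\equiv\pm3\pmod 8$\\
  &   &  & $\Sy_4$ & $\Sy_3$ & $q\equiv\pm7\pmod{16}$\\
2 & 6 & $\PSL_2(p)$ & $\A_5$ & $\D_{10}$ & $p\equiv\pm19\pmod{40}$\\
3 & 8 & $\Ree(q)$ & $2^3$, $2^3{:}7$ & $1$, $7$ & $q\geqslant27$\\
4 & 8 & $\J_1$ & $2^3{:}7$, $2^3{:}7{:}3$ & $7$, $7{:}3$ & \\
5 & 16 & $\M_{22}$ & $2^4{:}\A_6$ & $\A_6$ & \\
6 & 16 & $\PO_6^\epsilon(p)$ & $2^4{:}\A_6$ & $\A_6$ & $p\equiv\pm11\pmod{24}$,\newline $p\equiv\epsilon1\pmod4$\\
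7 & 28 & $\Omega_7(p)$ & $\Sp_6(2)$ & $W(\mathsf E_6)$ & $p\equiv\pm11\pmod{24}$\\
\hline
\end{tabular}
\medskip
\caption{The remaining basic graphs of odd order ($p$ is a prime).}\label{tab}
\end{table}

The individual graphs in rows 1--3 are among those determined in \cite{HNP,FP}, and row 5 is the well-known graph on the $77$ blocks of the Steiner system $S(3,6,22)$. As is usual in Praeger's programme, we do not try to list the covers of the basic graphs. Nevertheless, Theorem \ref{th-1} restricts all $2$-arc-transitive graphs of odd order.

\begin{theorem}\label{th-2}
Let $\Ga$ be a connected $2$-arc-transitive graph of odd order and valency $d\geqslant3$.
\begin{itemize}
\item[(1)] If $d\notin\{4,6,8,16,28\}$, then $\Ga$ is a normal cover of $K_{d+1}$ or $O_d$.
\item[(2)] If $\Ga$ is $3$-arc-transitive, then $d$ is a power of $2$; if moreover $d>8$, then $\Ga$ is a normal cover of $O_d$.
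\end{itemize}
\end{theorem}

We know of no earlier occurrence of rows 6 and 7. They are constructed in Section \ref{exam}, which gives the following result.

\begin{theorem}\label{th-3}
For each prime $p\equiv\pm11\pmod{24}$, there are vertex-primitive $2$-arc-transitive graphs of odd order and of valencies $16$ and $28$, admitting $\PO_6^\epsilon(p)$ and $\Omega_7(p)$ respectively, where $p\equiv\epsilon1\pmod4$.
\end{theorem}

The proof of Theorem \ref{th-1} depends on the classification of finite simple groups. As in \cite{Li,LLL1}, we use the description of the primitive groups of odd degree by Liebeck and Saxl \cite{LS} and Kantor \cite{Kantor}. The following observation spares us a description of all subgroups of odd index. The group $\bO_2(T_\a)$ contains $\bO_2(X)$ for every overgroup $X$ of $T_\a$ in $T$, and yet all of its involutions are conjugate in $G_\a$. This leaves very few overgroups.

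\section{On the stabilizers of graphs with odd order}\label{local}

Until the end of Section \ref{proof}, $\Ga$, $G$, $d$ and $\{\a,\b\}$ are as in Theorem \ref{th-1}. In particular, $d$ is even. Put $H=G_\a$ and $K=G_{\a\b}$. Let $L$ and $L'$ be the kernels of $H$ on $\Ga(\a)$ and of $G_\b$ on $\Ga(\b)$, and set
\[P=H/L,\qquad P_\b=K/L\cong K/L',\qquad Z=L\cap L'.\]
Then $L/Z$ is isomorphic to a normal subgroup of $P_\b$. We need two known facts.

\begin{itemize}
\item[(F1)] $Z$ has prime power order, and $Z=1$ unless $P$ has a normal subgroup $\PSL_m(q)$ acting naturally; see \cite{Weiss,TW}.
\item[(F2)] If $P$ is affine, then $d=2^k$, and either $P_\b\leqslant\GaL_1(2^k)$ or $P_\b$ has an irreducible quasisimple normal subgroup. Otherwise $P$ is almost simple. Its socle is then $\PSL_m(q)$ with $m$ even, $\PSU_3(q)$ or $\Ree(q)'$, acting naturally with $q$ odd, or it is one of $\A_d$, $\Sp_{2m}(2)$ ($m\geqslant3$), $\M_{11}$, $\M_{12}$, $\M_{22}$, $\M_{24}$, $\mathrm{HS}$, $\mathrm{Co}_3$; see \cite[Chapter 7]{Cameron}.
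\end{itemize}

\begin{lemma}\label{O2}
\begin{itemize}
\item[(1)] $\bO_2(K)=\bO_2(L)=1$, and $|Z|$ is odd.
\item[(2)] If $V=\bO_2(H)\ne1$, then $P$ is affine, $V$ is regular on $\Ga(\a)$, $H=V{:}K$, and $K$ is transitive on $V\setminus\{1\}$.
\item[(3)] If $d=2^k\geqslant8$ and $P$ is affine, then $\bO_2(H)\ne1$ and $|H|_2\leqslant2^{k^2}$.
\item[(4)] Each nonabelian composition factor of $H$ is a composition factor of $P$ or of $P_\b$.
\end{itemize}
\end{lemma}
\begin{proof}
As $P_\b$ is faithful and transitive on $d-1$ points, $\bO_2(P_\b)=1$. Hence $\bO_2(K)=\bO_2(L)$. This subgroup of $H$ is normalized by $\l H,G_{\{\a,\b\}}\r=G$, so it is trivial. Now (F1) gives (1) and (4). Since $\bO_2(H)\cap L=1$, the group $\bO_2(H)$ embeds as a normal subgroup in $P$, and (2) follows.

In (3) we have $Z=1$. Thus $K$ embeds in $\mathrm{GL}_k(2)\times\mathrm{GL}_k(2)$, which gives the bound. We may assume that $L\ne1$. Then $L'$ centralizes $L$ and is nontrivial on $\Ga(\a)$, so the image of $\bC_H(L)$ in $P$ contains $\soc(P)$. The inverse image of $\soc(P)$ in $\bC_H(L)$ is a central extension of a $2$-group. It is therefore nilpotent, and its Sylow $2$-subgroup is normal in $H$.
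\end{proof}

\begin{lemma}\label{central}
Let $p$ be an odd prime, and let $W\leqslant N$ be normal subgroups of $H$. Suppose that $W$ is a $p$-group, and that $N/W$ is a nontrivial elementary abelian $2$-group which is central in $H/W$. Then $1\ne W\leqslant L$ and $|N:W|=2$.
\end{lemma}
\begin{proof}
The group $P$ has trivial center and no nontrivial normal subgroup of odd order. So $N\leqslant L$, and $W\ne1$ as $\bO_2(L)=1$. Since $|Z|$ is odd, the action of $N$ on $\Ga(\b)$ gives a subgroup $Y\cong N/W$ of $P_\b$ which is central modulo $O=\bO_p(P_\b)$. As $\bO_2(YO)\leqslant\bO_2(P_\b)=1$, the group $Y$ acts faithfully on $O/\Phi(O)$.

We apply (F2). If $P$ is affine, then either $P_\b$ has cyclic Sylow $2$-subgroups or its soluble radical has odd order. If $P$ is almost simple, then it is linear, unitary or Ree in characteristic $p$, because $O\ne1$. Here either $P=\Ree(3)$ and $|P_\b|_2=2$, or $O/\Phi(O)$ is an irreducible $P_\b$-module, in which case $Y$ is cyclic by Schur's lemma. In all cases $|Y|\leqslant2$.
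\end{proof}

The first assertion below is due to Li \cite{Li}. The result of \cite{Lu} gives a short proof.

\begin{lemma}\label{AS}
The group $T$ is simple and arc-transitive, $T_\a$ induces a group containing $\soc(P)$ on $\Ga(\a)$, and $\bO_2(T_\a)=\bO_2(H)$.
\end{lemma}
\begin{proof}
If $G$ has a regular normal subgroup, then $\Ga$ is a Cayley graph of a group of odd order. The pairs $\{s,s^{-1}\}$ in the connection set are then blocks for $H$, a contradiction. This excludes the types HA and TW.

Suppose that $T=T_1\times\cdots\times T_n$ is of PA type, so that $n\geqslant2$. By \cite[Theorem 1.1]{Lu}, either $T_\a$ embeds in $T_1$, or $d=p^k$ and $T_\a\cong(\ZZ_p^k\times\ZZ_{m_1}).\ZZ_m$ with $m_1m$ prime to $p$. Since $|T:T_\a|$ is odd, the second case holds, with $p=2$. Then $\bO_2(H)$ is a Sylow $2$-subgroup of $T$. It contains an involution with one nontrivial coordinate and another with two, against Lemma \ref{O2}(2). So $T$ is simple.

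As $T_\a\ne1$ and $\Ga$ is connected, $T_\a$ is nontrivial on $\Ga(\a)$. Its image in $P$ thus contains $\soc(P)$. Finally, suppose that $V=\bO_2(H)\not\leqslant T$. Then $V\cap T=1$ by Lemma \ref{O2}(2), so $V$ centralizes $T_\a$. Hence $T_\a$ induces a regular group on $\Ga(\a)$, and connectivity gives $T_{\a\b}=1$. Now $1\ne T_\a\leqslant V$, a contradiction.
\end{proof}

Write $T_e=T_{\{\a,\b\}}$. By Lemma \ref{AS},
\begin{equation}\label{gen}
T_e=T_{\a\b}.2\leqslant\N_T(T_{\a\b}),\qquad T=\l T_\a,T_e\r,
\end{equation}
and $\Ga$ is determined by the triple $(T,T_\a,T_e)$.

\begin{lemma}\label{four}
If $d=4$, then either $T=\A_7$ or row $1$ of Table {\rm\ref{tab}} holds.
\end{lemma}
\begin{proof}
By \cite{Li}, $\Ga$ is not $4$-arc-transitive. Hence $Z=1$, and $H$ is one of $\A_4$, $\Sy_4$, $\A_4\times3$, $(\A_4\times3){:}2$ and $\Sy_4\times\Sy_3$; see \cite{Pot}. If $|T_{\a\b}|_2=2$, then an involution of $T_{\a\b}$ is nontrivial on one, and so by arc-transitivity on both, of $\Ga(\a)$ and $\Ga(\b)$. It follows that a Sylow $2$-subgroup of $T$ is $2^2$, $\D_8$ or $\D_8\times2$. The simple groups with $|T|_2=16$ are $\PSL_2(16)$, $\M_{11}$ and certain $\PSL_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$ with $q$ odd. Their Sylow $2$-subgroups are abelian, dihedral or semidihedral, so $\D_8\times2$ does not occur. By \cite{GW}, $T$ is $\A_7$ or $\PSL_2(q)$ with $q$ odd.

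In the latter case the soluble subgroup $T_\a$ of odd index is dihedral, $\A_4$ or $\Sy_4$. If it is dihedral, then it induces a regular group on $\Ga(\a)$, so that $T_{\a\b}=1$ and $T_\a=2^2$. The congruences on $q$ express that $|T|_2=|T_\a|_2$.
\end{proof}

\section{Two results on subgroups of odd index}\label{odd}

In this section $T$ is not tied to a graph. Call a proper subgroup $A$ of odd index in $T$ \emph{admissible} if either $\bO_2(A)=1$, or $\bO_2(A)$ is elementary abelian of order at least $8$ and $\N_{\Aut(T)}(A)$ is transitive on its involutions. By Section \ref{local}, our $T_\a$ is admissible when $d>4$. Since $A$ contains a Sylow $2$-subgroup of $T$,
\begin{equation}\label{over}
\bO_2(X)\leqslant\bO_2(A)\quad\text{whenever }A\leqslant X\leqslant T.
\end{equation}

\begin{lemma}\label{even}
Let $T$ be $\mathrm G_2(2)$ or a simple group of Lie type in characteristic $2$, other than $\Sp_4(2)'$, $\mathrm G_2(2)'$ and ${}^2\mathrm F_4(2)'$. If $A$ is admissible in $T$, then $T=\PSL_n(2^f)$, and $\bO_2(A)$ is the group of all transvections with a given center or with a given axis.
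\end{lemma}
\begin{proof}
By Tits' lemma \cite[2.6.7]{GLS}, $A$ lies in a maximal parabolic subgroup. Its unipotent radical $R$ lies in $\bO_2(A)$ by \eqref{over}. So $R$ is abelian, and its involutions are conjugate in $\Aut(T)$. The abelian radicals are the spaces of rectangular, symmetric, alternating and Hermitian matrices, the orthogonal modules, and the modules of dimensions $16$ and $27$ in $\mathrm E_6$ and $\mathrm E_7$. Unless $R$ consists of matrices with a single row or column, it contains both a root element and an involution which is not a root element; see \cite{AS}. So $T$ is linear and $R$ is as stated. As $R$ is self-centralizing, $R=\bO_2(A)$.
\end{proof}

From now on we regard $\mathrm{PSp}_4(q)$, $\PSL_4(q)$ and $\PSU_4(q)$ as $\Omega_5(q)$, $\PO_6^+(q)$ and $\PO_6^-(q)$ when $q$ is odd, and we write $\SL_3^+=\SL_3$ and $\SL_3^-=\SU_3$. The next theorem is a coarse form of the classification in \cite{LS,Kantor}. For the arithmetic conditions in the classical groups see \cite{Maslova}.

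\begin{theorem}\label{LS}
Let $T=T(q)\ne\PSL_2(q)$ be a simple group of Lie type, where $q=p^f$ is odd. Let $T\leqslant X\leqslant\Aut(T)$, and let $M\not\geqslant T$ be a maximal subgroup of odd index in $X$. Put $M_0=M\cap T$. Then, up to conjugacy in $\Aut(T)$, one of the following holds.
\begin{itemize}
\item[(a)] $M_0$ is the stabilizer of a subspace in $T=\PSL_n(q)$, or a parabolic subgroup of type $\mathsf D_5$ in $T=\mathrm E_6(q)$.
\item[(b)] $M_0=\N_T(T(q_0))$, where $q=q_0^c$ for an odd prime $c$, and $|M_0:T(q_0)|$ is odd.
\item[(c)] $T=\PO_n^\pm(q)=\Omega_n^\pm(q)$ with $n$ even, and $M$ stabilizes a nondegenerate subspace of odd dimension $k<n/2$.
\item[(d)] $(T,M_0)$ is $(\PSU_3(5),\M_{10})$, $(\Omega_7(p),\Sp_6(2))$, $(\PO_8^+(p),\Omega_8^+(2))$, $(\mathrm G_2(p),\mathrm G_2(2))$ or $({}^3\mathrm D_4(q),\mathrm G_2(q))$.
\item[(e)] $T=\mathrm G_2(q)$ or ${}^3\mathrm D_4(q)$, and $M_0=\N_T(\SL_3^\epsilon(q))$ with $q\equiv\epsilon1\pmod4$. The group $M_0/\SL_3^\epsilon(q)$ is a soluble $p'$-group of twice odd order.
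\item[(f)] $M$ normalizes a subgroup of $T$ of order $2$ or $4$, or $\bO_2(M_0)$ has exponent greater than $2$.
\item[(g)] $T$ is classical, and $M$ stabilizes a decomposition of the natural module into $t\geqslant3$ summands of equal dimension $a$. Either $a$ is even and $T$ contains all sign changes on the summands, or $T$ is orthogonal, $q=p\equiv\pm3\pmod8$ and the summands are spanned by the vectors of an orthonormal basis.
\item[(h)] $T=\mathrm G_2(p)$ and $M_0$ is the nonsplit extension $2^3{\cdot}\PSL_3(2)$; or $T=\mathrm E_7(q)$ or $\mathrm E_8(q)$, and $1<|\bO_2(M_0)|\leqslant16$.
\end{itemize}
\end{theorem}

Case (f) collects the following entries of \cite{LS}: the other stabilizers of nondegenerate subspaces and of decompositions into two summands, where a sign change is central; the monomial subgroups of linear and unitary groups; the $2$-local subgroups of $\PO_8^+(q)$ normalized by a triality; and the remaining subgroups of the exceptional groups.

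\begin{lemma}\label{adm}
Let $T$ be as in Theorem {\rm\ref{LS}}, and let $A$ be admissible in $T$ with $\bO_p(A)=1$. Put $V=\bO_2(A)$. If $V=1$, then one of the following holds.
\begin{itemize}
\item[(1)] $A$ has a normal subgroup $T(q_0)'$, where $q=q_0^c$ with $c>1$ odd.
\item[(2)] $A$ has a composition factor $\Omega_j(q_0)$ with $j\geqslant5$ odd and $q_0$ odd. Each nonabelian composition factor of $A$ is of this form or is some $\PSL_2(q_1)$.
\item[(3)] $f$ is odd, and $(T,A)$ is $(\PSU_3(5^f),\M_{10})$, $(\Omega_7(q),\Sp_6(2))$ or $(\PO_8^+(q),\Omega_8^+(2))$.
\item[(4)] $T=\mathrm G_2(q)$ or ${}^3\mathrm D_4(q)$. Either $A$ is $\mathrm G_2(2)$ or $\mathrm G_2(q_0)$, or $A$ has a normal subgroup $B=\SL_3^\epsilon(q_0)$ with $q_0\equiv\epsilon1\pmod4$, such that $A/B$ is a soluble $p'$-group of twice odd order. Here $q_0$ is a power of $p$.
\end{itemize}
If $V\ne1$, then one of the following holds.
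\begin{itemize}
\item[(5)] $T=\PO_6^\epsilon(q)$ with $q\equiv\pm3\pmod8$, and $V=2^4$ is the image of the group of even sign changes of an orthonormal basis.
\item[(6)] $T=\Ree(q)$ and $V=2^3$.
\item[(7)] $T=\mathrm G_2(q)$ or ${}^3\mathrm D_4(q)$, and $A$ lies in a nonsplit extension $V{\cdot}\PSL_3(2)$.
\item[(8)] $T=\mathrm E_7(q)$ or $\mathrm E_8(q)$, and $|V|\leqslant16$.
\end{itemize}
Moreover, for $T=\Omega_j(q)$ with $j$ odd, either {\rm(1)} holds or $A=\Sp_6(2)$ and $j=7$.
\end{lemma}
\begin{proof}
We use induction on $|T|$. Let $N=\N_{\Aut(T)}(A)$, and let $M$ be a maximal subgroup of $TN$ containing $N$. Then Theorem \ref{LS} applies. By \eqref{over} and the transitivity of $N$, any nontrivial $2$-subgroup of $T$ which is normal in $M$ equals $V$.

This excludes (f), and (h) gives (7) or (8). In case (g), $V$ is the image of the group of sign changes on an even number $j$ of summands. Conjugation preserves the pair $\{j,t-j\}$. As $|V|\geqslant8$ we have $t\geqslant5$, and comparing $j=2$ with $j=4$ gives $t=6$. Since $V=\bO_2(M_0)$, we have $a=1$, and (5) holds.

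In case (a), $A$ meets the unipotent radical trivially, and so embeds with odd index in the Levi quotient. For $\PSL_n(q)$, odd index forces the subspace or its quotient to have even dimension. So in both groups the center of the Levi quotient has a unique involution. It gives an involution of $A$ centralized by $N$, which is impossible.

In case (b) put $T_1=T(q_0)'$ and $A_1=A\cap T_1$. Then $V\leqslant A_1$. If $A_1=T_1$, then (1) holds. Otherwise $A_1$ is admissible in $T_1$ and $\bO_p(A_1)=1$. If $T_1=\Ree(3)'\cong\PSL_2(8)$, then Lemma \ref{even} gives (6). In the other cases we apply the induction hypothesis to $(T_1,A_1)$. Since $A_1$ is normal of odd index in $A$, the conclusion passes to $(T,A)$.

In case (d) with $M_0=\mathrm G_2(q)$, either $A=M_0$ or induction applies. For the other four groups $M_0$ we get $A=M_0$. This follows from Lemma \ref{even}, and from the fact that the semidihedral Sylow $2$-subgroup of $\M_{10}$ is maximal.

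In case (e), the group $\SL_3^\epsilon(q)$ has $2$-rank $2$, and so $V=1$. We apply induction to the image of $A\cap\SL_3^\epsilon(q)$ in $\PSL_3^\epsilon(q)$, if it is proper. The congruence on $q$ excludes $\M_{10}$, and we obtain (4).

The cases considered so far are the only ones for $T=\Omega_j(q)$ with $j$ odd, and they prove the last assertion of the lemma.

Finally consider (c). The group $M$ normalizes both factors of $B=\Omega_k(q)\times\Omega_{n-k}(q)$, and $|M_0:B|\leqslant4$. Now $A\cap B$ contains a Sylow $2$-subgroup of each factor, so $V\cap B$ is the product of its intersections with the factors. Thus, if $V\ne1$, then $V$ lies in a single factor. This is impossible for $\Omega_3(q)\cong\PSL_2(q)$, which has $2$-rank $2$, and for the larger factors it is impossible by induction. So $V=1$. By induction, $A$ meets each factor $\Omega_j(q)$ with $j\geqslant5$ in some $\Omega_j(q_0)$, or in $\Sp_6(2)$ with $j=7$. But $M_0$ induces $\SO_j(q)$ on the factor, and $A$ has odd index, while $\Sp_6(2)$ is self-normalizing in $\SO_7(q)$. So $\Sp_6(2)$ does not occur. As $n-k\geqslant5$, we obtain (2).
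\end{proof}

\section{The proof of Theorem \ref{th-1}}\label{proof}

We return to the notation of Section \ref{local}. If $T$ is an alternating group, then $\Ga$ is a complete graph or an odd graph by \cite{LLL2}. In view of Lemma \ref{four}, we assume that $T$ is not alternating and that $d>4$. Then $T_\a$ is admissible. Put $V=\bO_2(T_\a)$. If $P$ is affine, then $|V|=d$ and $T_\a=V{:}T_{\a\b}$; otherwise $V=1$. In both cases $\bO_2(T_{\a\b})=1$. We treat $\mathrm G_2(2)'$ as $\PSU_3(3)$, and count ${}^2\mathrm F_4(2)'$ among the sporadic groups.

\begin{lemma}\label{char2}
If $T$ is of Lie type in characteristic $2$, then $\Ga$ is complete.
\end{lemma}
\begin{proof}
By Lemma \ref{even} we may assume that $T=\PSL_n(q)$ and that $V$ consists of the transvections with center $x_\a$. By \eqref{gen}, the corresponding point $x_\b$ differs from $x_\a$. The stabilizer of $x_\b$ in $V$ is $K$-invariant and has index $q$. As $K$ is irreducible on $V$, we get $n=2$.

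So $T=\SL_2(q)$, and the vertices may be taken to be the orbits $Cu$ of a group $C$ of scalars on the nonzero vectors of $\FF_q^2$. If $Cu$ and $Cv$ are adjacent, then $u$ and $v$ are independent, and the pairs $(u,v)$, $(u,u+v)$ and $(u+v,v)$ lie in one $T$-orbit. Thus $\Ga$ has a triangle, and $2$-arc-transitivity makes it complete.
\end{proof}

In the next three lemmas $T$ is of Lie type over $\FF_q$, where $q=p^f$ is odd.

\begin{lemma}\label{parabolic}
$\bO_p(T_\a)=1$, unless $T=\PSL_2(q)$ and $T_\a$ is soluble; and the latter case does not occur.
\end{lemma}
\begin{proof}
If $T=\PSL_2(q)$, then $V=1$ because $T$ has $2$-rank $2$. Hence $T_\a$ is insoluble, and $\bO_p(T_\a)=1$. Let $T\ne\PSL_2(q)$, and suppose that $\bO_p(T_\a)\ne1$. By the Borel--Tits theorem \cite[3.1.3]{GLS}, $T_\a$ lies in a proper parabolic subgroup $Q$ normalized by $H$. Choose $Q$ minimal. By Theorem \ref{LS}, $T$ is $\mathrm E_6(q)$ or $\PSL_n(q)$.

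In the first case $Q$ has type $\mathsf D_5$, because the proper parabolic subgroups of $\mathrm D_5(q)$ have even index. In the second case $Q$ stabilizes a flag whose factors have dimensions $n_1,\ldots,n_t$, say. The index $|T:Q|$ has the parity of $n!/(n_1!\cdots n_t!)$, so no two of the $n_i$ share a binary digit. In particular they are distinct, and at most one is odd. It follows that $H$ acts semilinearly, and it is irreducible on each factor by the choice of $Q$.

Let $R$ be the unipotent radical of $Q$, and put $W=T_\a\cap R$. In $Q/R$ let $Y$ be generated by the central involution if $T=\mathrm E_6(q)$, and by the sign changes on the factors of even dimension if $T=\PSL_n(q)$. In the latter case $|Y|=2^{t-1}$. Now $H$ centralizes $Y$, and $Y\leqslant T_\a R/R$ as the index is odd. By Lemma \ref{central}, $|Y|=2$ and $1\ne W\leqslant L$. In particular $Q$ is maximal, and $R$ is an $\FF_q$-module for $Q/R$.

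Take $g\in T_e\setminus T_{\a\b}$. Then $W\leqslant T_\b\leqslant Q^g$, and $Q^g\ne Q$ by \eqref{gen}. The group $R\cap Q^g$ is a product of root subgroups, and hence a subspace of $R$. It is proper, since $Q$ is the only conjugate of $Q$ containing $R$. So $W$ spans a nonzero proper $T_\a$-submodule of $R$. We show that there is no such submodule.

For $\mathrm E_6(q)$, the module $R$ is a half-spin module of dimension $16$. A Sylow $2$-subgroup of the Levi quotient contains an extraspecial group $2^{1+8}<\mathrm{Spin}_9(q)$, and this group is irreducible on $R$.

For $\PSL_n(q)$ we have $R=\mathrm{Hom}(U_2,U_1)$, where $U_1$ and $U_2$ are the two factors of the flag. Let $X_i$ be the subgroup of the inverse image of $T_\a$ in $\SL_n(q)$ which is trivial on $U_{3-i}$. It is normalized by $H$, and on $U_i$ it induces a group containing a Sylow $2$-subgroup $S_i$ of $\SL(U_i)$. The constituents of $S_i$ on $U_i$ are absolutely irreducible, and their dimensions are distinct powers of $2$. By Clifford's theorem the constituents of $X_i$ on $U_i$ have equal dimensions, so there is only one, and it is absolutely irreducible. Therefore $X_1X_2$ is irreducible on $R$.
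\end{proof}

\begin{lemma}\label{oddchar}
Either row $2$ or row $3$ of Table {\rm\ref{tab}} holds, or {\rm(5)} of Lemma {\rm\ref{adm}} holds for $A=T_\a$, or $(T,T_\a)=(\Omega_7(q),\Sp_6(2))$ with $f$ odd. In row $2$, $\Ga$ is determined by $T$.
\end{lemma}
\begin{proof}
First let $T=\PSL_2(q)$. By Dickson's list, the insoluble group $T_\a$ is $\PSL_2(q_0)$, $\PGL_2(q_0)$ or $\A_5$, where $\FF_{q_0}$ is a proper subfield.

Suppose that $T_\a$ is a subfield subgroup acting naturally. Then $T_{\a\b}=U{:}C$, where $U$ is the additive group of $\FF_{q_0}$ and $1\ne C\leqslant\FF_{q_0}^*$. By the Frattini argument, $T_e\leqslant U{:}\FF_{q_0}^*$. So $T_e$ normalizes $\PSL_2(q_0)$, against \eqref{gen}. If $T_\a=\PSL_2(9)$ and $d=6$, then $T_{\a\b}=\A_5$ is self-normalizing in $T$. By (F2), there remains $T_\a=\A_5$ with $p\ne5$ and $d=6$. Then $q\equiv\pm3\pmod8$, so $f$ is odd. Also $T_e=\N_T(\D_{10})=\D_{20}$, whence $q\equiv\pm1\pmod{20}$. The same congruences hold for $p$, and both $T_\a$ and $T_e$ lie in one subgroup $\PSL_2(p)$. Thus $q=p$ and row 2 holds. As $T_\a$ is unique up to automorphisms of $T$, so is $\Ga$.

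For the other groups we go through Lemma \ref{adm} with $A=T_\a$. In cases (1)--(4), $P$ is almost simple and $\soc(P)$ is a composition factor of $T_\a$.

\emph{Case} (1). Here $\soc(P)\cong T(q_0)'$. So $T$ is $\PSL_m(q)$ with $m$ even, $\PSU_3(q)$ or $\Ree(q)$, and $T(q_0)'$ acts naturally on $\Ga(\a)$. Let $\Delta$ be the corresponding $2$-transitive $T$-set. Since $c$ is odd, $|\Delta|_2=d_2$. The nontrivial group $\bO_p(T_{\a\b})$ determines an element of $\Delta$. In the linear case this is the common center or axis of its transvections, and otherwise it is the unique fixed point. So $|\Delta|$ divides $|T:T_e|$, which is the number of edges. But that number has $2$-part $d_2/2$, a contradiction.

\emph{Case} (2). By (F2), $\soc(P)=\PSL_2(q_1)$. Then neither $P$ nor $P_\b$ has a composition factor $\Omega_j(q_0)$, against Lemma \ref{O2}(4).

\emph{Case} (3). The group $\Omega_8^+(2)$ is excluded by (F2). If $T_\a=\M_{10}$, then $d=10$ and $T_{\a\b}=3^2{:}\mathrm Q_8$. The subgroup $3^2$ lifts to an irreducible extraspecial subgroup of $\SU_3(q)$. Hence its centralizer in $T$ is a $3$-group, and its normalizer induces a subgroup of $\SL_2(3)$. This gives $|T_e|_2\leqslant8$, a contradiction.

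\emph{Case} (4). By (F2), $T_\a$ has a normal subgroup $B=\SU_3(q_0)$ with $q_0\equiv3\pmod4$ and $d=q_0^3+1$. This includes $B=\mathrm G_2(2)'$, with $q_0=3$. The group $T_{\a\b}$ has a normal Sylow subgroup $U$, which is the Heisenberg group of order $q_0^3$, and $|T_e|_2=4(q_0^2-1)_2$. The automorphisms of $U$ act on $U/\Phi(U)$ as elements of $\GaL_2(q_0)$, and $|\GaL_2(q_0)|_2=2(q_0^2-1)_2$. So some involution of $T_e$ centralizes $U$. However, an involution centralizer in $T$ is $(\SL_2(q)\circ\SL_2(q^j)).2$ with $j\in\{1,3\}$, and its Sylow subgroups of odd order are abelian.

\emph{Case} (6). Here $\N_T(V)=2^3{:}7{:}3$ lies in a subgroup $\Ree(3)$; see \cite{Kleidman} for the subgroups of $T$. The group $T_{\a\b}$ is faithful on $V$ and normal in $K$, so it is $1$, $7$ or $7{:}3$. In the last case $\N_T(T_{\a\b})=7{:}6$ lies in the same $\Ree(3)$, against \eqref{gen}. So row 3 holds.

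Case (7) is impossible by Gasch\"utz's theorem, because $T_\a$ splits over $V$. In case (8) we have $|T|_2\geqslant2^{23}$, while $|H|_2\leqslant2^{16}$ by Lemma \ref{O2}(3).
\end{proof}

For a nonsingular vector $v$ of an orthogonal space, let $\rho_v$ be the reflection in $v$. Recall that a product of an even number of reflections $\rho_{v_i}$ lies in $\Omega$ if and only if $\prod(v_i,v_i)$ is a square.

\begin{lemma}\label{orth}
The last two alternatives in Lemma {\rm\ref{oddchar}} give rows $6$ and $7$ of Table {\rm\ref{tab}}, respectively. In each, $\Ga$ is determined by $T$.
\end{lemma}
\begin{proof}
In both cases $f$ is odd and $p\equiv\pm3\pmod8$. For the second case, the congruence comes from $|T|_2=2^9$.

Suppose that (5) of Lemma \ref{adm} holds, for the orthonormal basis $e_1,\ldots,e_6$. Then $p\equiv\epsilon1\pmod4$. The normalizer of $V$ is monomial. A sign change of one coordinate and a transposition are reflections in vectors of norms $1$ and $2$, and $2$ is a nonsquare. Hence $\N_T(V)=V{:}\A_6$. Since $T_{\a\b}$ has odd index in $\A_6$ and $\bO_2(T_{\a\b})=1$, we get $T_\a=V{:}\A_6$. As $|H^1(\A_6,V)|=2$, there are two classes of complements to $V$, and $\rho_{e_1}$ interchanges them. We may therefore take $T_{\a\b}$ to be the group of even permutation matrices.

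An isometry normalizing this group preserves the class of $3$-cycles, as one sees from the fixed spaces. So it is the product of a permutation matrix and an isometry $aI+bJ$, where $J$ is the all-ones matrix. The conditions on $a$ and $b$ are $a^2=1$ and $b(a+3b)=0$. Thus $aI+bJ=\pm I$, or else $p\ne3$ and $aI+bJ=\pm\rho_v$, where $v=e_1+\cdots+e_6$. By \eqref{gen} it follows that $p\ne3$ and that $T_e$ is generated by $T_{\a\b}$ and the image of $\rho_{e_1-e_2}\rho_v$. The product of the two norms is $12$, so $3$ is a square in $\FF_q$. Hence $p\equiv\pm11\pmod{24}$. All the generators of $T=\l T_\a,T_e\r$ are matrices over $\FF_p$, so $q=p$.

Now let $T_\a=\Sp_6(2)$. This is the rotation subgroup of $W(\mathsf E_7)$, acting on the root lattice tensored with $\FF_q$. Either $d=36$ and $T_{\a\b}\cong\Sy_8$, or $d=28$ and $T_{\a\b}\cong W(\mathsf E_6)$. Neither group has a nontrivial center or an outer automorphism. So $T_e=T_{\a\b}\times\l z\r$ for an involution $z$. As $\Sy_8$ is absolutely irreducible, $d=28$.

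Let $v$ be a lattice vector of norm $6$ perpendicular to the $\mathsf E_6$ subsystem. The fixed space of the simple group $W(\mathsf E_6)'$ is $\l v\r$. If $p=3$, then this group has composition factors of dimensions $1,1,5$, and so it acts trivially on one eigenspace of $z$. That is impossible, because the eigenspace is nondegenerate and $v$ is singular. So $p\ne3$, the composition factors have dimensions $1$ and $6$, and $z=-\rho_v$. This element acts as $-1$ on the span of $\mathsf E_6$, which has discriminant $3$. Thus $z\in T$ if and only if $3$ is a square. As before, $p\equiv\pm11\pmod{24}$ and $q=p$.
\end{proof}

\begin{lemma}\label{sporadic}
If $T$ is sporadic, then $\Ga$ is $K_{11}$ or $K_{23}$, or it is one of two graphs in row $4$, or it is the graph on the blocks of $S(3,6,22)$ in row $5$.
\end{lemma}
\begin{proof}
The maximal subgroups of odd index in $G$ are listed in \cite{Atlas}; see also \cite{Asch}. Their intersections $M_0$ with $T$ satisfy $\bO_2(M_0)=1$ only in the following cases:
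\[\begin{array}{ll}
\M_{10},\ 3^2{:}\mathrm{SD}_{16}\ \text{ in }\M_{11}; & \M_{22},\ \PSL_3(4){:}2\ \text{ in }\M_{23};\\
3{\cdot}\McL{:}2\ \text{ in }\mathrm{Ly}; & \PSU_4(3),\ \M_{22},\ \PSL_3(4){:}2\ \text{ in }\McL.
\end{array}\]
The group $\bO_2(M_0)$ is elementary abelian of order at least $8$, with the maximal subgroup transitive on its involutions, only in these cases:
\[\begin{array}{ll}
2^3{:}7{:}3\ \text{ in }\J_1; & 2^4{:}\A_6,\ 2^4{:}\Sy_5\ \text{ in }\M_{22};\\
2^4{:}\A_8\ \text{ in }\M_{24}; & 2^4{:}\A_7,\ 2^4{:}(3\times\A_5){:}2\ \text{ in }\M_{23};\\
2^4{:}\A_7\ \text{ in }\McL; & 2^4{\cdot}\A_8\ \text{ in }\mathrm{Co}_3;\quad 2^5{\cdot}\PSL_5(2)\ \text{ in }\mathrm{Th}.
\end{array}\]
By \eqref{over}, $T_\a$ lies in one of the groups in these two lists. We use the following facts. The groups $\M_{22}$, $\M_{23}$ and $\McL$ have a common Sylow $2$-subgroup, which contains exactly two subgroups $2^4$. The outer automorphism of $\McL$ interchanges these two subgroups, and also the two classes of $\M_{22}$.

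We also use the McLaughlin graph, which is strongly regular with parameters $(275,112,30,56)$; see \cite{BvM}. Relative to $\M_{22}$, its vertices are the $22$ points, $77$ hexads and $176$ heptads. Two points are never adjacent, and a point or hexad is adjacent to a hexad exactly when they are disjoint. In $\McL$ the stabilizer of a vertex is $\PSU_4(3)$, and that of an edge is $3^4{:}\M_{10}$.

\medskip
\emph{Suppose first that $V=1$.} Every proper subgroup of odd index in $\M_{10}$, $\M_{22}$, $\PSL_3(4){:}2$ or $\PSU_4(3)$ has a nontrivial normal $2$-subgroup. None of $\PSL_3(4)$, $\PSU_4(3)$, $\McL$ appears in (F2). Hence $(T,T_\a)$ is $(\M_{11},\M_{10})$, $(\M_{23},\M_{22})$ or $(\McL,\M_{22})$. The first two pairs give $K_{11}$ and $K_{23}$. In the third, $T_{\a\b}=\PSL_3(4)$ fixes just one vertex of the McLaughlin graph and is maximal in $\PSU_4(3)$. So it is self-normalizing, against \eqref{gen}.

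\medskip
\emph{Suppose now that $V\ne1$.} If $T_\a$ lies in a group of the first list, then that group is not in $\M_{11}$, which has $2$-rank $2$. The second list and Lemmas \ref{even} and \ref{adm} then show that $V=2^4$. Since neither subgroup $2^4$ is normal in a Sylow $2$-subgroup of $\McL{:}2$, we have $T\ne\mathrm{Ly}$. The groups $\mathrm{Co}_3$ and $\mathrm{Th}$ are excluded by Gasch\"utz's theorem. If $T=\M_{24}$, then $\bO_2(T_{\a\b})=1$ forces $T_\a=2^4{:}\A_8$. This group has subdegrees $1,30,280,448$, none of which is $16$. If $T=\J_1$, then $H=T_\a$ and $T_{\a\b}$ is $7$ or $7{:}3$. As $\N_T(7)=7{:}6$, each choice determines $T_e$, and we obtain row 4.

There remain $T=\M_{22}$, $\M_{23}$, $\McL$ with $V=2^4$. The group $T_{\a\b}$ has odd index in $\N_T(V)/V$, which is $\A_6$, $\Sy_5$, $\A_7$ or $(3\times\A_5){:}2$. As $\bO_2(T_{\a\b})=1$, it is one of these four groups or $\PSL_3(2)$. The last has constituents of dimensions $1$ and $3$ on $V$, and so is not normal in the irreducible group $K$.

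The involution centralizers in $T$ are $2^4{:}\Sy_4$, $2^4{:}\PSL_3(2)$ and $2{\cdot}\A_8$ respectively, and none of them contains $\A_5$. If $T_{\a\b}$ were $\Sy_5$, $(3\times\A_5){:}2$ or $\A_7$, then some involution of $T_e$ would centralize a subgroup $\A_5$. Hence $T_{\a\b}=\A_6$. Up to an automorphism of $T$, the group $T_\a=2^4{:}\A_6$ is the stabilizer of a hexad $h$ in a subgroup $\M_{22}$. It has two classes of complements to $V$, and so one of the following holds:
\begin{itemize}
\item[(i)] $T_{\a\b}$ fixes a point $b\notin h$, and has orbits of lengths $6,1,15$ on the $22$ points;
\item[(ii)] $T_{\a\b}$ fixes a hexad $h'$ disjoint from $h$, and has orbits of lengths $6,6,10$.
\end{itemize}
Let $T=\M_{22}$ or $\M_{23}$. In (i), $T_e$ preserves the only orbit of length $6$, against \eqref{gen}. In (ii) with $T=\M_{23}$, both $T_\a$ and $T_e$ fix the only fixed point of $T_{\a\b}$, again against \eqref{gen}. In (ii) with $T=\M_{22}$, the group $T_e$ interchanges $h$ and $h'$, and we obtain row 5.

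Finally let $T=\McL$. Then $T_{\a\b}$ fixes exactly two vertices of the McLaughlin graph, namely $h$ and one of $b$, $h'$, and they are adjacent. So $\N_T(T_{\a\b})$ lies in $3^4{:}\M_{10}$ and meets $3^4$ trivially. It follows that $T_e=\N_T(T_{\a\b})\cong\M_{10}$, and that $T_e$ interchanges the two vertices. In (ii), $T_e$ is the stabilizer of $\{h,h'\}$ in $\M_{22}$, against \eqref{gen}.

In (i), take $x\in T_{\a\b}$ of order $5$, and $g\in T_e\setminus T_{\a\b}$ normalizing $\l x\r$. The element $x$ fixes five vertices \cite{Atlas}. These form a pentagon, since $112\equiv2\pmod5$. The point $a\in h$ fixed by $x$ is the only vertex of this pentagon outside $\{b,h\}$ that is adjacent to neither $b$ nor $h$. So $g$ fixes $a$, and normalizes the stabilizer $\A_5$ of $a$ in $T_{\a\b}$. But the elements of $\M_{10}\setminus\A_6$ interchange the two classes of subgroups $\A_5$. This contradiction completes the proof.
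\end{proof}

Lemmas \ref{four} and \ref{char2}--\ref{sporadic} prove Theorem \ref{th-1}, apart from the existence of the graphs in Table \ref{tab}. This is shown in Section \ref{exam}.

\begin{proof}[Proof of Theorem \ref{th-2}]
By Praeger's theorem, $\Ga$ is a normal cover of a graph in Theorem \ref{th-1} of the same valency, and (1) follows. If $\Ga$ is $3$-arc-transitive, then so is the group induced by $\Aut(\Ga)$ on the quotient, and hence $(d-1)^2$ divides $|K|$. The quotient is not complete, because complete graphs of valency at least $3$ are not $3$-arc-transitive. In rows 2, 5, 6 and 7 the group $\mathrm{Out}(T)$ is a $2$-group. The odd part of $|K|$ is therefore $5$, $45$, $45$ and $405$ respectively, whereas $(d-1)^2$ is $25$, $225$, $225$ and $729$. Only the odd graphs and rows 1, 3 and 4 remain.
\end{proof}

\section{A construction of graphs from reflections}\label{exam}

Let $T$ be a simple group, and let $B<A<T$, with $A$ acting $2$-transitively on the cosets of $B$. Suppose that $g$ normalizes $B$, that $g^2\in B$, and that $T=\l A,g\r$. Then $A\cap A^g=B$. The coset graph $\Cos(T,A,g)$ has the right cosets of $A$ as vertices, with $Ax$ adjacent to $Ay$ when $yx^{-1}\in AgA$. It is connected and $(T,2)$-arc-transitive, of valency $|A:B|$ and order $|T:A|$.

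In the first two examples $p$ is a prime with $p\equiv\pm11\pmod{24}$. Thus $3$ is a square in $\FF_p$ and $2$ is not. In each of them, $A$ is a maximal subgroup of odd index in $T$ by \cite{Maslova}. Together they prove Theorem \ref{th-3}.

\begin{example}
Give $\FF_p^6$ an orthonormal basis $e_1,\ldots,e_6$, and let $T=\PO_6^\epsilon(p)$. So $T\cong\PSL_4(p)$ if $p\equiv13\pmod{24}$, and $T\cong\PSU_4(p)$ if $p\equiv11\pmod{24}$. Let $A=2^4{:}\A_6$ be the stabilizer of the frame $\mathcal F=\{\l e_1\r,\ldots,\l e_6\r\}$, and let $B$ be the group of even permutation matrices. For $v=e_1+\cdots+e_6$, the involution $g=\rho_{e_1-e_2}\rho_v$ lies in $T$ and normalizes $B$. It is not monomial, so $T=\l A,g\r$.

We obtain the graph of row 6. Its vertices are the frames in the $T$-orbit of $\mathcal F$. The $16$ neighbors of $\mathcal F$ are its images under the reflections in the vectors $\pm e_1\pm\cdots\pm e_6$ with an even number of minus signs.
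\end{example}

\begin{example}
Let $\Phi$ be the root system $\mathsf E_7$, reduced modulo $p$, and let $T=\Omega_7(p)$. Let $A=\Sp_6(2)$ be the rotation subgroup of its Weyl group. Let $B\cong W(\mathsf E_6)$ be the stabilizer in $A$ of the line $\l v\r$ perpendicular to an $\mathsf E_6$ subsystem. The involution $g=-\rho_v$ lies in $T$ and centralizes $B$. As $B$ is a maximal subgroup of $A$ with trivial center, $g\notin A$.

We obtain the graph of row 7. Its vertices are the images of $\Phi$ under $T$. The $28$ neighbors of $\Phi$ are its reflections in the hyperplanes spanned by its $28$ subsystems of type $\mathsf E_6$.
\end{example}

The last example supplies the rows that were already accessible from the literature.

\begin{example}
(1) For row 1, let $T=\PSL_2(p)$ with $p\equiv\pm23\pmod{48}$, and take $A=\Sy_4$ and $B=\Sy_3$. For row 2, let $p\equiv\pm19\pmod{40}$, and take $A=\A_5$ and $B=\D_{10}$. In both cases $A$ is a maximal subgroup of odd index, and $\N_T(B)=B\times\l g\r$ for an involution $g\notin A$.

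(2) For row 3, let $T=\Ree(3^f)$ with $f>3$ prime, and take $A=2^3{:}7$ and $B=7$. By \cite{Kleidman}, $\N_T(B)$ is a Frobenius group $C{:}6$ with $|C|>7$. The only maximal subgroup containing $A$ is a single $\Ree(3)$, and it contains just seven of the $|C|$ involutions of $C{:}6$. Any other of these involutions serves as $g$.

(3) For row 4, let $T=\J_1$, and take $(A,B)=(2^3{:}7,\,7)$ or $(2^3{:}7{:}3,\,7{:}3)$. Let $g$ be an involution of $\N_T(7)=7{:}6$. The only maximal subgroup containing $A$ is $2^3{:}7{:}3$, and it does not contain $g$. The two graphs have orders $3135$ and $1045$.

(4) For row 5, join two blocks of $S(3,6,22)$ when they are disjoint. The stabilizer $2^4{:}\A_6$ of a block in $\M_{22}$ is $2$-transitive on its $16$ neighbors.
\end{example}

\begin{thebibliography}{99}
\bibitem{Asch} M. Aschbacher, Overgroups of Sylow subgroups in sporadic groups, Mem. Amer. Math. Soc. 60 (1986), no. 343.
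\bibitem{AS} M. Aschbacher and G.M. Seitz, Involutions in Chevalley groups over fields of even order, Nagoya Math. J. 63 (1976), 1--91.
\bibitem{Baddeley} R.W. Baddeley, Two-arc transitive graphs and twisted wreath products, J. Algebraic Combin. 2 (1993), 215--237.
\bibitem{BvM} A.E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.
\bibitem{Cameron} P.J. Cameron, \emph{Permutation Groups}, Cambridge University Press, 1999.
\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.
\bibitem{FP} X.G. Fang and C.E. Praeger, Finite two-arc transitive graphs admitting a Ree simple group, Comm. Algebra 27 (1999), 3755--3769.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{GW} D. Gorenstein and J.H. Walter, The characterization of finite groups with dihedral Sylow $2$-subgroups I--III, J. Algebra 2 (1965).
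\bibitem{HNP} A. Hassani, L.R. Nochefranca and C.E. Praeger, Two-arc transitive graphs admitting a two-dimensional projective linear group, J. Group Theory 2 (1999), 335--353.
\bibitem{IP} A.A. Ivanov and C.E. Praeger, On finite affine $2$-arc transitive graphs, European J. Combin. 14 (1993), 421--444.
\bibitem{Kantor} W.M. Kantor, Primitive permutation groups of odd degree, and an application to finite projective planes, J. Algebra 106 (1987), 15--45.
\bibitem{Kleidman} P.B. Kleidman, The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups, J. Algebra 117 (1988), 30--71.
\bibitem{Li} C.H. Li, On finite $s$-transitive graphs of odd order, J. Combin. Theory Ser. B 81 (2001), 307--317.
\bibitem{LLL1} C.H. Li, J.J. Li and Z.P. Lu, Two-arc-transitive graphs of odd order I, J. Algebraic Combin. (2023).
\bibitem{LLL2} C.H. Li, J.J. Li and Z.P. Lu, Two-arc-transitive graphs of odd order II, European J. Combin. 96 (2021), 103354.
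\bibitem{LiSeress} C.H. Li and \'A. Seress, Constructions of quasiprimitive two-arc transitive graphs of product action type, in: \emph{Finite Geometries, Groups, and Computation}, de Gruyter, 2006, 115--123.
\bibitem{LS} M.W. Liebeck and J. Saxl, The primitive permutation groups of odd degree, J. London Math. Soc. (2) 31 (1985), 250--264.
\bibitem{Lu} Z.P. Lu, On $2$-arc-transitive graphs of product action type, arXiv:2211.04848.
\bibitem{Maslova} N.V. Maslova, Classification of maximal subgroups of odd index in finite simple classical groups: addendum, Sib. \`Elektron. Mat. Izv. 15 (2018), 707--718.
\bibitem{Pot} P. Poto\v cnik, A list of $4$-valent $2$-arc-transitive graphs and finite faithful amalgams of index $(4,2)$, European J. Combin. 30 (2009), 1323--1336.
\bibitem{Praeger} C.E. Praeger, An O'Nan--Scott theorem for finite quasiprimitive permutation groups and an application to $2$-arc transitive graphs, J. London Math. Soc. (2) 47 (1993), 227--239.
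\bibitem{TW} V.I. Trofimov and R.M. Weiss, Graphs with a locally linear group of automorphisms, Math. Proc. Cambridge Philos. Soc. 118 (1995), 191--206.
\bibitem{Weiss} R. Weiss, $s$-transitive graphs, in: \emph{Algebraic Methods in Graph Theory}, Colloq. Math. Soc. J\'anos Bolyai 25, North-Holland, 1981, 827--847.
\end{thebibliography}
\end{document}
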